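\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\vskip 8pt\noindent\textbf{#1}}

\begin{document}

\title{\Large A Short Proof of the Two-item Maximum Revenue Formulas\\
for Dominant-Strategy and Bayesian Implementations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao determined the maximum revenue from selling two items to $n$ additive buyers with IID two-point valuations, under both dominant-strategy (DIC) and Bayesian (BIC) incentive compatibility. We give a short, self-contained proof that treats the two implementations together. One inequality about a single buyer yields both upper bounds. Both bounds are attained by an auction for the grand bundle, with the items offered separately at the high value when the bundle is unsold. A sale at the high value never rewards a lie, so truthfulness reduces to a one-dimensional monotonicity argument.
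\end{abstract}

\section{Introduction}

A seller has $k$ items and faces $n$ additive buyers with independent private valuations. How much revenue can she obtain? For $k=1$, Myerson [6] gave an answer that is the same for DIC and BIC mechanisms. Yao [7] answered the question for $k=2$ and any $n$ when the valuations are IID on two points $a<b$, and found that the two implementations can differ.

Yao's proof treats them separately. It defines a DIC mechanism on four ranges of the parameters and a BIC mechanism on three. It verifies the first by checking four pairs of constraints against five kinds of opposing profiles, and the second by another computation. Later papers extend each half to more items, again with one auction and one proof for each implementation (see \emph{Related Work}).

\head{Question.} Does a single elementary argument give both formulas?

\vskip 8pt
We show that it does. Our auction gives the grand bundle to a buyer who is highest on both items, subject to a reserve condition. Otherwise it sells items at price $b$. Selling at $b$ leaves no surplus to a truthful buyer or to a liar, so only the bundle affects incentives. The chance of winning the bundle increases with its value, and Myerson's payment rule therefore applies. The same few lines prove DIC and BIC. The upper bounds come from applying the one-item bound on a buyer's utility first to one item and then to the other. The proof does not split the parameter range, and it never evaluates an interim allocation probability.

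\head{Related Work}

From [7] we keep the accounting of revenue as welfare minus utility, the three classes of profiles in Definition 2, and the choice of downward constraints for the upper bound. We assume none of its lemmas.

The closest later works use the dual flows of Cai, Devanur and Weinberg [1]; see also Zuo [8]. Mertzanidis and Terzoglou [5] solve the BIC problem for any number of items. They construct a flow, derive a hierarchy mechanism with explicit interim payments, and show that it is truthful. Liu, Liu and Wang [4] solve the DIC problem for any number of items, using a flow for each profile of opponents. They rank a buyer by the number of items that only he values at $b$, and offer him at a threshold price the set of items that no opponent values at $b$. Their truthfulness proof must also exclude lies that lower an opponent's count. The idea of combining item price $b$ with a bundle priced by a count is thus present in [4], and for one buyer in Chen et al.\ [2].

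The results of [4][5] are more general than the theorem proved here, and our upper bound can be read as an instance of their duality. Our contribution is the simpler proof for two items. The bundle is always the grand bundle, buyers are compared by their own bids alone, and one argument covers both implementations.

\section{Preliminaries}

Fix $\delta=(n,p,a,b)$ with $n\ge2$, $0<p<1$ and $0\le a<b$, and put
\[ d=b-a,\qquad \lambda=\frac{1-p}{p}. \]
Buyer $i$ has a \emph{type} $t_i=(t_i^1,t_i^2)\in T=\{a,b\}^2$. Under the distribution $\mathcal F_\delta$ the $2n$ entries of the \emph{profile} $t=(t_i,t_{-i})$ are independent, and each equals $a$ with probability $p$. Let $h(\tau)$ be the number of $b$'s in a type $\tau$, so that $\tau$ values the grand bundle at $2a+d\,h(\tau)$.

A \emph{mechanism} $M$ gives item $j$ to buyer $i$ with probability $q_i^j(t)$, where $\sum_i q_i^j(t)\le1$, and charges him a real amount $s_i(t)$. His \emph{utility} is $u_i(t)=t_i\cdot q_i(t)-s_i(t)$, and the \emph{revenue} is $M(\mathcal F_\delta)=\E[\sum_i s_i]$. If he has type $\tau$ and reports $\sigma$, he obtains $u_i(\sigma,t_{-i})+(\tau-\sigma)\cdot q_i(\sigma,t_{-i})$.

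\head{The Two Implementations}

Let $Z\in\{D,B\}$. A \emph{view} $V$ of buyer $i$ is what he may condition on when he considers a lie. For $Z=D$, a view is an event fixing the value of $t_{-i}$. For $Z=B$, the only view is the sure event. Given $i$ and $V$, write $\E_V$ for expectation conditional on $V$. For a function $f_i$ of the profile, write $\bar f(\tau)=\E_V[f_i(\tau,t_{-i})]$. Note that $t_i$ is independent of $V$.

Call $M$ \emph{$Z$-admissible} if, in every view of every buyer,
\begin{equation}\label{ic}
\bar u(\tau)\ge0\quad\text{and}\quad \bar u(\tau)-\bar u(\sigma)\ge(\tau-\sigma)\cdot\bar q(\sigma)\qquad\text{for all }\tau,\sigma\in T.
\end{equation}
For $Z=D$ these are exactly ex-post individual rationality (IR) and DIC. For $Z=B$ they are exactly Bayesian individual rationality and BIC. Let $REV_Z(\mathcal F_\delta)$ be the supremum of the revenue over $Z$-admissible mechanisms.\footnote{As in [7], reports lie in $T$. Allowing all of $[0,\infty)^2$ changes nothing, by a standard extension (see [3][8]). If exactly one buyer reports outside $T$, give him the outcome of the report in $T$ that is best for him in his view, or the null outcome if that is better. In all other cases involving a report outside $T$, a buyer gets nothing and pays nothing. No buyer gains a new option other than abstaining, so admissibility and revenue are preserved.}

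A view is \emph{one-sided} if $Z=D$ and $t_{-i}$ contains a $b$. Every other view is \emph{symmetric}: the conditional distribution of $t_{-i}$ is unchanged when the two items are exchanged.

\section{Main Results}

\subsection{The Main Theorem}

\noindent\textbf{Definition 1.} Write $[y]_+=\max\{y,0\}$. Put $p_0=p^{2n}$, $p_1=2np^{2n-1}(1-p)$ and $p_2=2p^n\big(1-p^n-np^{n-1}(1-p)\big)$, and let
\begin{align*}
r_D(\delta)&=2(1-p^n)b+p_0\Big[2a-\frac{1-p^2}{p^2}d\Big]_+ +p_1\Big[a-\frac{\lambda d}{2}\Big]_+ +p_2\big[a-\lambda d\big]_+,\\
r_B(\delta)&=2(1-p^n)b+p_0\Big[2a-\frac{1-p^2}{p^2}d\Big]_+ +(p_1+p_2)\Big[a-\frac{\lambda d}{2}\Big]_+.
\end{align*}

\head{Main Theorem} (Yao [7]). $REV_Z(\mathcal F_\delta)=r_Z(\delta)$ for $Z=D$ and for $Z=B$.

\vskip 8pt
In particular, BIC earns strictly more than DIC exactly when $a>\lambda d/2$, that is, when $b<\frac{1+p}{1-p}a$. We first put the two formulas in a common form.

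\head{Definition 2.} An item is \emph{cheap} at $t$ if every buyer values it at $a$. Let $N(t)$ be the number of cheap items. Divide the profiles with $N(t)>0$ into $S_0$, $S_1$ and $S_2$, according as they contain no $b$, one $b$, or at least two $b$'s. Define the \emph{cost} $c(t)$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & t\in S_0 & t\in S_1 & t\in S_2 & N(t)=0\\ \hline
Z=D & \frac{1-p^2}{2p^2} & \lambda/2 & \lambda & 0\\
Z=B & \frac{1-p^2}{2p^2} & \lambda/2 & \lambda/2 & 0
\end{array}
\]
Note that $\frac{1-p^2}{2p^2}=\frac\lambda2+\frac{1-p}{2p^2}$.

\vskip 8pt
The set $S_\ell$ has probability $p_\ell$. Also $N=2$ on $S_0$ and $N=1$ on $S_1\cup S_2$. Hence
\begin{equation}\label{form}
r_Z(\delta)=2(1-p^n)b+\E\big[N\cdot[a-dc]_+\big].
\end{equation}
As we shall see, selling a cheap item at $t$ creates welfare $a$ but costs the seller $d\,c(t)$ in utility left to the buyers.

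\subsection{Optimal Mechanisms}

Call a profile $t$ \emph{open} if $a\ge d\,c(t)$. Say that buyer $i$ \emph{dominates} at $t$ if $t_i\ge t_{i'}$ coordinatewise for all $i'$.

\head{Mechanism $M_Z$:}
\begin{description}
\item[Allocation.] If $t$ is open and some buyer dominates, the first such buyer \emph{wins} and receives both items. Otherwise nobody wins, each non-cheap item goes to the first buyer who bids $b$ for it, and cheap items are not sold.
\item[Payment.] Let $w_i(t)$ be $1$ if buyer $i$ wins and $0$ otherwise. In the view of $i$ that contains $t$, put $W_m=\max\{\bar w(\sigma): h(\sigma)=m\}$. Buyer $i$ pays his reported value for what he receives, less the rebate
\begin{equation}\label{rebate}
u_i(t)=d\sum_{0\le m<h(t_i)}W_m .
\end{equation}
\end{description}
Eq.~\ref{rebate} is the discrete form of Myerson's payment rule [6], applied to the bundle.

\section{DIC and BIC Maximum Revenue}

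Fix $Z\in\{D,B\}$. The Main Theorem is the conjunction of the following two results.

\head{Theorem 1.} Every $Z$-admissible mechanism $M$ has $M(\mathcal F_\delta)\le r_Z(\delta)$.

\head{Theorem 2.} $M_Z$ is $Z$-admissible and ex-post IR, and $M_Z(\mathcal F_\delta)=r_Z(\delta)$.

\vskip 8pt
For any mechanism, let $x_i^j(t)=q_i^j(t)$ if item $j$ is cheap at $t$, and $x_i^j(t)=0$ otherwise. Put $x_i=x_i^1+x_i^2$. Revenue is welfare minus utility. An item is non-cheap with probability $1-p^n$, and it then contributes at most $b$ to welfare. Therefore
\begin{equation}\label{basic}
M(\mathcal F_\delta)\le 2(1-p^n)b+\sum_i\E[a x_i-u_i],
\end{equation}
with equality if every non-cheap item goes to a buyer who values it at $b$.

\subsection{Upper Bound to Revenue}

\noindent\textbf{Proposition 1.} If $M$ is $Z$-admissible, then $\E_V[u_i]\ge d\,\E_V[c\,x_i]$ in every view $V$ of every buyer $i$.

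\vskip 8pt
Theorem 1 follows at once. Average over the views and substitute in Eq.~\ref{basic} to get
\begin{equation}\label{upper}
M(\mathcal F_\delta)\le 2(1-p^n)b+\E\Big[(a-dc)\sum_i x_i\Big].
\end{equation}
Since $0\le\sum_i x_i\le N$, the right side is at most $r_Z(\delta)$ by Eq.~\ref{form}.

\vskip 8pt
\noindent\emph{Proof of Proposition 1.} Let $v$ be a random valuation of one item. Since $x_i^j\le q_i^j$, Eq.~\ref{ic} gives
\[
\bar u(b,v)-\bar u(a,v)\ge d\,\bar x^1(a,v),\qquad \bar u(a,b)\ge d\,\bar x^2(a,a),\qquad \bar u(a,a)\ge0 .
\]
Also $\E_V[x_i^1]=p\,\E_v[\bar x^1(a,v)]$, because $\bar x^1(b,v)=0$. Hence
\begin{align}
\E_V[u_i]&=(1-p)\,\E_v[\bar u(b,v)-\bar u(a,v)]+\E_v[\bar u(a,v)]\nonumber\\
&\ge d\big(\lambda\,\E_V[x_i^1]+(1-p)\,\bar x^2(a,a)\big).\label{key}
\end{align}
The same inequality holds with the items exchanged.

In a one-sided view some item, say item 2, is never cheap. Then $x_i=x_i^1$, and Eq.~\ref{key} gives $\E_V[u_i]\ge d\lambda\,\E_V[x_i]$. This suffices, because the view excludes $S_0$, and $c\le\lambda$ outside $S_0$.

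In a symmetric view, average the two versions of Eq.~\ref{key}. As $\Pr\{t_i=(a,a)\}=p^2$, we obtain
\[
\E_V[u_i]\ge d\,\E_V\Big[\Big(\frac\lambda2+\frac{1-p}{2p^2}\,\mathbf 1\{t_i=(a,a)\}\Big)x_i\Big].
\]
The coefficient of $x_i$ equals $c$ on $S_0$. Elsewhere it is at least $\lambda/2$, and $\lambda/2\ge c$ there because for $Z=D$ a symmetric view excludes $S_2$. \qed

\subsection{Realizing the Revenue}

We divide Theorem 2 into two statements.

\head{Statement 1.} $M_Z$ is $Z$-admissible and ex-post IR.

\vskip 8pt
\noindent\emph{Proof.} The utility in Eq.~\ref{rebate} is nonnegative at every profile, so only the second condition of Eq.~\ref{ic} needs proof.

We first show that winning is monotone. Suppose that $i$ wins at $(\sigma,t_{-i})$ and $h(\tau)>h(\sigma)$. With two items this forces $\tau\ge\sigma$ and $\tau\ne\sigma$, so $i$ is the only buyer who dominates at $(\tau,t_{-i})$. This profile is open, since the cost has not risen: either $\tau=(b,b)$ and the cost is $0$, or $\sigma=(a,a)$ and we have passed from $S_0$ to $S_1$. So $i$ still wins. Consequently, in every view and for every $\sigma$,
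\[
W_m\ge\bar w(\sigma)\ \text{ if } m\ge h(\sigma),\qquad W_m\le\bar w(\sigma)\ \text{ if } m<h(\sigma).
\]
Summing over the levels $m$ between $h(\sigma)$ and $h(\tau)$ gives the first inequality in
\[
\bar u(\tau)-\bar u(\sigma)\ \ge\ d\,\big(h(\tau)-h(\sigma)\big)\,\bar w(\sigma)\ \ge\ (\tau-\sigma)\cdot\bar q(\sigma)\qquad(\tau,\sigma\in T).
\]
The second holds for each $t_{-i}$ before averaging. If the report $\sigma$ wins, then $q_i=(1,1)$ and the two sides are equal. If it does not win, it receives only items with $\sigma^j=b$, so $(\tau-\sigma)\cdot q_i\le0$. \qed

\head{Statement 2.} $M_Z(\mathcal F_\delta)=r_Z(\delta)$.

\vskip 8pt
\noindent\emph{Proof.} A winner dominates, so every non-cheap item goes to a buyer who values it at $b$, and Eq.~\ref{basic} is an equality. If an item is cheap, then any highest bidder for the other item dominates. Thus $\sum_i x_i$ equals $N$ at open profiles and $0$ at the others, and the right side of Eq.~\ref{upper} equals $r_Z(\delta)$. It remains to show that Proposition 1 holds with equality. By Eq.~\ref{rebate},
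\[
\E_V[u_i]=d\big((1-p^2)W_0+(1-p)^2W_1\big).
\]
We compute $\E_V[c\,x_i]$ from the types with which $i$ receives a cheap item.

If $i$ wins with $(a,a)$, then $t\in S_0$ and $x_i=2$. This type contributes $p^2\cdot\frac{1-p^2}{2p^2}\cdot2W_0=(1-p^2)W_0$.

If $i$ wins with $(a,b)$ or $(b,a)$, then $t\in S_1\cup S_2$ and $x_i=1$. In a symmetric view the cost is $\lambda/2$, and $\bar w(a,b)=\bar w(b,a)=W_1$, because exchanging the items does not change the winner. In a one-sided view $t\in S_2$, so the cost is $\lambda$. There one of $\bar w(a,b),\bar w(b,a)$ is $0$, because a bid of $a$ cannot dominate an opponent's $b$, and the other is $W_1$. In both cases the two types together contribute $p(1-p)\lambda W_1=(1-p)^2W_1$.

Hence $\E_V[u_i]=d\,\E_V[c\,x_i]$. This proves Statement 2, and with it Theorem 2 and the Main Theorem. \qed

\vskip 8pt
\noindent\emph{Remark 1.} The last computation explains the gap between the implementations. The rebate of type $(b,b)$ must cover the larger of $\bar w(a,b)$ and $\bar w(b,a)$. In a symmetric view this is half their sum, and in a one-sided view it is their whole sum.

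\vskip 8pt
\noindent\emph{Remark 2.} Negative payments are not needed. Monotonicity gives $\bar u(\tau)\le d\,h(\tau)\,\bar w(\tau)$. So we may pay the rebate only to a winner, in the amount $\bar u(\tau)/\bar w(\tau)$. This preserves $\bar u$ and ex-post IR, and the bundle then costs at least $2a$.

\end{document}
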